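\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\title{Hardness and Optimal Additive Approximation\\ of Degenerate Tur\'an Questions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ and a nonempty family of graphs $\FF$, let $\ex(G,\FF)$ be the largest number of edges in an $\FF$-free subgraph of $G$, and let $\ex(n,\FF)=\ex(K_n,\FF)$. We prove that computing $\ex(G,\FF)$ is NP-hard whenever $\ex(n,\FF)$ is not $O(n)$, provided that $\FF$ is finite or consists of connected graphs. For finite families with this growth we also determine the best additive error achievable in polynomial time. The answer $0$ has error at most $\ex(n,\FF)$ on $n$-vertex inputs, and we show that for every $\epsilon>0$ the error $\ex(n,\FF)\,n^{-\epsilon}$ cannot be achieved unless $\mathrm{NP}\subseteq\mathrm{P/poly}$. For families without bipartite members both statements are due to Alon, Shapira and Sudakov. Our proof covers the remaining, degenerate case, although the order of $\ex(n,\FF)$ is usually unknown there.
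\end{abstract}

\section{Introduction}

A \emph{graph modification problem} asks for the least number of changes that bring an input graph into a prescribed class. For vertex deletion there is a general answer: Lewis and Yannakakis \cite{LY} proved NP-hardness for every nontrivial hereditary property. Edge deletion is less uniform, since a largest forest or a largest matching can be found efficiently. In 1981 Yannakakis \cite{Y} asked for broad classes of properties on which edge deletion can be treated in a unified way.

A natural setting for this question is that of monotone properties, those defined by a family $\FF$ of forbidden subgraphs. Let $\ex(G,T,\FF)$ be the largest number of copies of $T$ in an $\FF$-free spanning subgraph of $G$. We abbreviate $\ex(G,K_2,\FF)$ to $\ex(G,\FF)$, and write $n$ in place of $G$ when $G=K_n$. The edge-deletion problem is equivalent to computing $\ex(G,\FF)$. Alon, Shapira and Sudakov showed that this number can be approximated efficiently up to $\epsilon n^2$, and that for dense properties this is essentially optimal.

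\begin{theorem}[\cite{ASS}]\label{thm:ASS}
If a nonempty family $\FF$ contains no bipartite graph, then for every $\epsilon>0$ it is NP-hard to approximate $\ex(G,\FF)$ within an additive error of $n^{2-\epsilon}$, where $n=v(G)$.
\end{theorem}

Alon and Shikhelman \cite{AS} extended the algorithm to every $T$ and every finite $\FF$. They conjectured that Theorem \ref{thm:ASS} extends to the case $\ex(n,T,\FF)=\Theta(n^{v(T)})$, and large parts of this conjecture were recently proved in \cite{CHLMX,GLS2}. In the other, \emph{degenerate} case, they observed that the answer $0$ already has error $n^{v(T)-\delta}$ for some $\delta>0$. This leaves open whether anything beats the trivial answer. For $T=K_2$ the degenerate case is the one in which $\FF$ contains a bipartite graph, and the problem of finding sharp bounds for it was posed in \cite{ASS}.

In this case even exact computation is poorly understood. The classification of the NP-hard monotone properties is stated as an open problem in \cite{GLS1}. For one forbidden graph it was completed only recently, after earlier results on cycles \cite{Y} and on 3-connected graphs \cite{WAN}.

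\begin{theorem}[Gishboliner, Levanzov and Shapira \cite{GLS1}; Gishboliner and Honest \cite{GH}]\label{thm:single}
Let $F$ be a graph with at least one edge. Then $\ex(G,F)$ can be computed in polynomial time if $F$ is a star forest, and computing it is NP-hard otherwise.
\end{theorem}

Our first result shows that superlinear growth of the Tur\'an number is enough for hardness.

\begin{theorem}\label{thm:exact}
Let $\FF$ be a nonempty family for which $\ex(n,\FF)/n$ is unbounded. Suppose that $\FF$ is finite, or that all its members are connected. Then computing $\ex(G,\FF)$ is NP-hard. If $\FF$ contains a bipartite graph, then for some $\delta>0$ and $\Delta$ it is NP-hard even to approximate $\ex(G,\FF)$ within $\delta n$ on $n$-vertex graphs of maximum degree at most $\Delta$.
\end{theorem}

The theorem covers every nontrivial monotone property that is closed under disjoint unions and allows unbounded average degree. It also covers every nonempty finite family without a forest. The growth condition cannot be weakened to $\ex(n,\FF)\ge Cn$ for a large constant $C$, as forbidding a large star shows.

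Our second result determines the optimal additive error up to a factor $n^{o(1)}$.

\begin{theorem}\label{thm:approx}
Let $\FF$ be a nonempty finite family containing no forest, and let $\epsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, no polynomial time algorithm approximates $\ex(G,\FF)$ on $n$-vertex graphs within an additive error of $\ex(n,\FF)\,n^{-\epsilon}$.
\end{theorem}

Thus the threshold is $n^{3/2}$ for $C_4$ and $n^{5/3}$ for $K_{3,3}$. The theorem applies equally to $C_8$ and $K_{4,4}$, whose Tur\'an numbers it does not need to know. For connected bipartite $F$ other than a star, Theorem \ref{thm:single} excludes the error $n^{1-\epsilon}$ by taking disjoint copies of the input, and we know of no earlier result excluding a superlinear error. The hypothesis in Theorem \ref{thm:approx} is stronger than $\mathrm{P}\ne\mathrm{NP}$, because the reduction takes nearly extremal graphs as advice. Its failure would collapse the polynomial hierarchy \cite{KL}. For one forbidden graph we obtain a full dichotomy.

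\begin{corollary}\label{cor:single}
Let $F$ be a graph with at least one edge, and assume $\mathrm{NP}\not\subseteq\mathrm{P/poly}$. If $F$ is a star forest, then $\ex(G,F)$ can be computed exactly in polynomial time. Otherwise, for every $\epsilon>0$, it cannot be approximated in polynomial time within $\ex(n,F)\,n^{-\epsilon}$.
\end{corollary}

The reductions in \cite{ASt,GH} glue copies of a forbidden graph along edges. Their main difficulty is to show that no unintended copy appears. We also glue along edges, but each edge of our construction stands for a whole $\FF$-free graph of large average degree. There is then room to embed the intended solutions into graphs already known to be $\FF$-free, so the structure of the forbidden graphs is never analysed. The gluing uses conditionally independent copies, a device familiar from work on Sidorenko's conjecture (see \cite{Sz}).

Section \ref{sec:prelim} introduces systems and gadgets, and shows that gadgets imply hardness. Section \ref{sec:main} turns systems into gadgets. Sections \ref{sec:exact} and \ref{sec:approx} construct the systems needed for Theorems \ref{thm:exact} and \ref{thm:approx}. Open questions are collected in Section \ref{sec:conc}.

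\section{Systems, Gadgets and Auxiliary Results}\label{sec:prelim}

Call a nonempty class of graphs \emph{additive} if it is closed under isomorphism, subgraphs and disjoint unions. In this section and the next, $\Q$ is a fixed additive class and $t\ge2$ is an integer with $K_{t,t}\notin\Q$.

\subsection{Systems}

From now on $n$ is a parameter ranging over an infinite set of integers, which we may replace by an infinite subset. Asymptotic notation refers to $n\to\infty$, and $n$ is assumed large. The symbol $n^{o(1)}$ allows either sign in the exponent. The graph $J$ below has no isolated vertices and does not depend on $n$. We identify its subgraphs with their edge sets.

\begin{definition}
A \emph{$J$-system} consists, for each $n$, of disjoint finite sets $V_u$, $u\in V(J)$, and a random tuple $\omega\in\prod_uV_u$. For an edge $e=uv$ put $\omega(e)=\{\omega(u),\omega(v)\}$. For $Y\subseteq J$ let $\omega(Y)$ be the graph with edges $\omega(e)$, $e\in Y$. The \emph{host} $H(Y)$ is the union of the graphs $\omega(Y)$ over all outcomes of positive probability.

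The subgraph $Y$ is \emph{free} if $H(Y)\in\Q$. It is \emph{blocked} if there is a constant $c>0$ such that $\Pr[\omega(Y)\subseteq G]\le n^{-c}$ for every $G\in\Q$.
\end{definition}

\begin{definition}
A $J$-system is \emph{rich}, of size $\nu=\nu(n)$, if there is a constant $\kappa>0$ such that for every edge $e$ and every vertex $w$ of $J$:
\begin{enumerate}
\item[(R1)] $e$ is free and $H(e)$ has at most $\nu n^{o(1)}$ edges;
\item[(R2)] $|V_w|\le \nu n^{-\kappa}$;
\item[(R3)] every value of $\omega(e)$ has probability at most $n^{o(1)}/\nu$;
\item[(R4)] if $w\notin e$, then every value of $(\omega(e),\omega(w))$ has probability at most $n^{-\kappa}/\nu$.
\end{enumerate}
\end{definition}

Conditioning on an event of probability $n^{-o(1)}$ preserves richness, with a smaller $\kappa$. It also keeps free subgraphs free and blocked subgraphs blocked. A subgraph of a free subgraph is free, and no subgraph is both free and blocked.

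\begin{lemma}\label{lem:dich}
Given a $J$-system, we can restrict the range of $n$ and condition on an event of probability $n^{-o(1)}$ so that every subgraph of $J$ becomes free or blocked.
\end{lemma}

\begin{proof}
If $Y$ is not blocked, then along an infinite set of $n$ there are graphs $G\in\Q$ with $\Pr[\omega(Y)\subseteq G]\ge n^{-o(1)}$. Conditioning on this event makes $Y$ free. Treat the finitely many subgraphs in turn.
\end{proof}

\subsection{Gadgets and the Reduction}

\begin{definition}
A \emph{$(k,\eta)$-gadget of size $N$} is a graph $D$ with $v(D)\le\eta N$, together with an integer $b$ and disjoint vertex sets $W_1,\dots,W_k$, called \emph{ports}. The union of the ports is independent. Each port meets exactly $N$ edges, which are labelled $1,\dots,N$. A label \emph{survives} in a subgraph $D'\subseteq D$ if $D'$ contains the edge with this label at every port. We require:
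\begin{enumerate}
\item[(G1)] some subgraph of $D$ lies in $\Q$ and has $b+N$ edges;
\item[(G2)] some subgraph of $D$ lies in $\Q$, has $b$ edges, and has no vertex in a port;
\item[(G3)] if $D'\subseteq D$ lies in $\Q$ and exactly $j$ labels survive in $D'$, then $e(D')\le b+j+\eta N$.
\end{enumerate}
\end{definition}

We reduce from Label Cover, in the following standard form \cite{ALMSS,Raz,Fe}. For every $\theta>0$ there is a constant $K$ for which this problem is NP-hard. The input is a bipartite graph with $m$ edges and maximum degree at most $K$, and for each edge a nonempty set of permitted pairs in $[K]\times[K]$. One must distinguish the case where some assignment of values in $[K]$ to the vertices satisfies all the edges from the case where every assignment satisfies at most $\theta m$ of them. The next lemma is a variant of the construction in \cite{FGLSS}.

\begin{lemma}\label{lem:source}
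There is $k=k(t)\ge2$ for which the following problem is NP-hard. The input is an integer $m$ and a $t$-uniform hypergraph $\HH$ with $m\le v(\HH)\le km$. The hyperedges are coloured with $k$ colours, and intersecting hyperedges have different colours. One must distinguish between:
\begin{enumerate}
\item[] YES: there are $m$ nodes, no two of which lie in a common hyperedge;
\item[] NO: every set of more than $m/2$ nodes contains a hyperedge.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Label Cover instance with $\theta=1/(2t^2)$. A node is an edge of the instance together with a permitted pair of values for its ends. A hyperedge is a set of $t$ nodes that give $t$ different values to one common vertex. The degrees in $\HH$ are bounded, so the hyperedges can be coloured greedily with a bounded number of colours.

An assignment satisfying all edges gives $m$ nodes as in the YES case. Conversely, a set $I$ of nodes containing no hyperedge proposes fewer than $t$ values for each vertex. Choosing one proposed value at random for each vertex satisfies at least $|I|/t^2$ edges in expectation. So if at most $\theta m$ edges can be satisfied, then $|I|\le m/2$.
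\end{proof}

Given such an instance and a $(k,\eta)$-gadget $D$, define a graph $G(\HH,D)$ as follows. Take a copy $D_x$ of $D$ for each node $x$. For every hyperedge, of colour $i$ say, identify the ports $W_i$ of its $t$ copies, vertex by vertex. The copies remain edge-disjoint, and each meets at most $kt$ others. Put $\eta_0=1/(4k(k+1))$.

\begin{lemma}\label{lem:red}
Let $D$ be a $(k,\eta_0)$-gadget of size $N$ and let $G=G(\HH,D)$.
\begin{enumerate}
\item In the YES case, $G$ has a subgraph in $\Q$ with $b\,v(\HH)+mN$ edges.
\item In the NO case, if $G'\subseteq G$ is $K_{t,t}$-free and $G'\cap D_x\in\Q$ for every $x$, then $e(G')\le b\,v(\HH)+\frac34mN$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part use (G1) at the $m$ given nodes and (G2) at all other nodes. These subgraphs are vertex-disjoint, so their union lies in $\Q$.

For the second part let $I_j$ be the set of nodes $x$ for which the label $j$ survives in $G'\cap D_x$. Consider a hyperedge of colour $i$, and suppose it is contained in $I_j$ for more than $(t-1)v(D)$ labels $j$. Then $t$ of these labels belong to edges of $D$ that join one vertex $y$ to $t$ distinct vertices of $W_i$. Those vertices and the $t$ copies of $y$ span a $K_{t,t}$ in $G'$, a contradiction.

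There are at most $k\,v(\HH)/t$ hyperedges. In the NO case $|I_j|$ is at most $m/2$ plus the number of hyperedges inside $I_j$. Hence $\sum_j|I_j|\le mN/2+k\,v(\HH)\eta_0N$. Summing (G3) over all nodes gives
\[
e(G')\le b\,v(\HH)+\tfrac12mN+(k+1)v(\HH)\eta_0N\le b\,v(\HH)+\tfrac34mN.\qedhere
\]
\end{proof}

\subsection{A System on $K_{t,t}$}

A graph homomorphism is \emph{locally injective} if it is injective on the neighbourhood of every vertex. The following construction is used for both theorems.

\begin{lemma}\label{lem:Ktt}
Let $q\ge2$, and let $\Lambda$ be a $q^{2t-2}$-regular bipartite graph with sides $L$ and $R$. Put $\nu=q^{t^2-1}|L|^{t^2}$. There is a $K_{t,t}$-system, uniform on $q\nu$ outcomes, such that for every edge $e$ and vertex $w$:
\begin{enumerate}
\item $|V_w|=\nu/q^{t-1}$;
\item $H(e)$ has $\nu$ edges, each arising from exactly $q$ outcomes;
\item if $w\notin e$, then $\omega(e)$ and $\omega(w)$ determine the outcome;
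\item $H(e)$ has a locally injective homomorphism to $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $\Lambda$ into perfect matchings, viewed as bijections $s_c:L\to R$ indexed by $c\in[q]^{2t-2}$. Let $E=E(K_{t,t})$. For $e=uv\in E$, list the $2t-2$ other edges that meet $e$ in a fixed order, and call this list $E_e$. Let $M_e$ consist of $v$ and its neighbours other than $u$. Exactly one end of $e$ lies in $M_e$, whereas every edge of $E_e$ has both ends or no end in $M_e$.

An outcome is a pair $(a,h)\in[q]^E\times L^E$. Let $c_e$ be the restriction of $a$ to $E_e$, and put
\[
\lambda_e(w)=\begin{cases}s_{c_e}(h_e)&\text{if }w\in M_e,\\ h_e&\text{otherwise,}\end{cases}
\qquad
\omega(w)=\big((a_f)_{f\not\ni w},\ (\lambda_e(w))_{e\in E}\big).
\]
Let $V_w$ be the set of values of $\omega(w)$, with different $w$ kept disjoint. Given $\omega(w)$, the $t$ missing entries of $a$ can be chosen freely, and they determine $h$. This proves the first item.

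Let $f=ww'$ be an edge. The value $\omega(f)$ determines all entries of $a$ except $a_f$. Change $a_f$ arbitrarily, and adjust $h$ so that $\omega(w)$ stays the same. We claim that $\omega(w')$ stays the same too. If $f\in E_e$, then $\lambda_e(w')=\lambda_e(w)$, which is unchanged. If $f\notin E_e$, then $c_e$ is unchanged, and hence so are $h_e$ and $\lambda_e(w')$. This proves the second item. The value at any third vertex reveals $a_f$, which proves the third.

Finally, map each vertex of $H(e)$ to its entry $\lambda_e$. The edge $\omega(e)$ goes to an edge of the matching $s_{c_e}$. One end of $\omega(e)$, together with $c_e$, determines all of $a$ except $a_e$. By the previous paragraph this determines $\omega(e)$. So the map is locally injective.
\end{proof}

\section{The Main Lemma}\label{sec:main}

\begin{lemma}\label{lem:main}
Suppose that a graph $J\notin\Q$ has a rich system of size $\nu$, and let $k\ge2$. Then there is $c>0$ such that, for infinitely many $n$ in the range of the system, there is a $(k,n^{-c})$-gadget $D$ of size $N=\nu n^{o(1)}$, with $e(D)=O(N)$ and $v(D)=O(\max_w|V_w|)$.
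\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:dich}. The graph $J$ is blocked, since $\omega(J)$ is isomorphic to $J$. Let $X\subseteq J$ be a minimal blocked subgraph. All proper subgraphs of $X$ are free, and by (R1) $X$ has at least two edges. Choose distinct edges $e,g\in X$, and write $e=uv$ with $v\notin g$.

\textbf{Adding twins.} Form $J^+$ from $J$ by attaching $t$ leaves $\ell_1,\dots,\ell_t$ to $u$. Let $V_{\ell_j}$ be a new copy of $V_v$, and let $\omega(\ell_j)$ be the copy of $\omega(v)$. Let $\pi:J^+\to J$ send every $\ell_j$ to $v$ and fix all other vertices. Apply Lemma \ref{lem:dich} again, so that every subgraph of $J^+$ is free or blocked. The underlying $J$-system is still rich.

Let $K$ be the star $\{e,u\ell_1,\dots,u\ell_t\}$. Subgraphs of $K$ with equally many edges have isomorphic hosts. By (R2) and (R3), some $y\in V_v$ has at least $t$ neighbours in $H(e)$. With the copies of $y$ they span a $K_{t,t}$, so the $t$-edge subgraphs of $K$ are not free. Hence there is $s$ with $1\le s<t$ such that a subgraph of $K$ is free exactly when it has at most $s$ edges.

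\textbf{Gluing.} Let $Z\subseteq J^+$, and let $g_1,\dots,g_{r-1}$ be a fixed sequence of edges of $J$. Take copies $Z\times\{1\},\dots,Z\times\{r\}$ of $Z$. Identify $(z,i)$ with $(z,i+1)$ whenever $\pi(z)\in g_i$, and merge parallel edges. Call the resulting graph $S$, and let $\sigma:S\to Z$ be the projection.

\begin{lemma}\label{lem:glue}
There is an $S$-system, uniform on $N=\nu n^{o(1)}$ outcomes that give pairwise edge-disjoint copies of $S$, with vertex classes $V_x\subseteq V_{\sigma(x)}$, such that:
\begin{enumerate}
\item if $Y\subseteq Z$ is free, then $\sigma^{-1}(Y)$ is free;
\item if $Y\subseteq Z$ is blocked, then $Y\times\{i\}$ is blocked for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_1$ have the law of $\omega$. Given $\omega_1,\dots,\omega_i$, draw $\omega_{i+1}$ from the law of $\omega$ conditioned on $\omega(g_i)=\omega_i(g_i)$. Each $\omega_i$ has the law of $\omega$, and $\phi(z,i)=\omega_i(z)$ is well defined on $V(S)$.

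Suppose that $(z,i)$ and $(z,j)$ are different vertices of $S$, with $i<j$. Let $l$ be the last index in $[i,j-1]$ with $\pi(z)\notin g_l$. Then $\omega_j(z)=\omega_{l+1}(z)$. Conditioning on $\omega_1,\dots,\omega_l$ and using (R1) and (R4), we get
\[
\Pr[\omega_i(z)=\omega_j(z)]\le\sum_{a\in E(H(g_l))}\max_y\Pr[\omega(g_l)=a,\ \omega(\pi(z))=y]\le n^{-\kappa+o(1)}.
\]
So $\phi$ is injective with probability $1-o(1)$.

For each $z$, partition $V_z$ into classes $V_x$, $x\in\sigma^{-1}(z)$, by placing its elements independently and uniformly. If $\phi$ is injective, then with probability at least $r^{-v(S)}$ we have $\phi(x)\in V_x$ for all $x$. Fix partitions for which this event has probability $\Omega(1)$ over $\phi$, and condition on it. We obtain an $S$-system in which the host of $\sigma^{-1}(Y)$ is a subgraph of $H(Y)$. This gives the first item, and it remains true when outcomes are discarded. The conditioning increases probabilities by at most a constant factor.

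Let $p$ be the largest probability of a value of $\phi(f)$, over all edges $f$ of $S$. By (R1) and (R3), $p=n^{o(1)}/\nu$. Put $N=\lfloor1/(8e(S)p)\rfloor$, which tends to infinity by (R2), and draw $2N$ independent samples of $\phi$. The expected number of samples sharing an edge with another sample is at most $(2N)^2e(S)p\le N/2$. So with probability at least $1/2$, some $N$ samples are pairwise edge-disjoint.

Now let $Y$ be blocked with constant $c$, and fix $i$. Put $y=e(Y)$, $c'=c/(y+2)$ and $\rho=\lceil Nn^{-c'}\rceil$. Suppose that some graph in $\Q$ contains the images of $Y\times\{i\}$ under $\rho$ of the samples. The union of these images lies in $\Q$ and is a subgraph of $H(Y)$ with at most $y\rho$ edges. Choose $M=\nu n^{o(1)}$ with $M\ge\max\{e(H(Y)),y\rho\}$. The number of possible unions is at most
\[
(3M/(y\rho))^{y\rho}\le n^{(yc'+o(1))\rho}.
\]
A fixed graph in $\Q$ contains $\rho$ of the images with probability at most
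\[
\binom{2N}{\rho}\big(O(n^{-c})\big)^{\rho}\le n^{(c'-c+o(1))\rho}.
\]
The product of these bounds is $n^{(-c'+o(1))\rho}=o(1)$. Thus with probability $1-o(1)$, simultaneously for all blocked $Y$ and all $i$, every graph in $\Q$ contains fewer than $Nn^{-c'}$ of the images of $Y\times\{i\}$. Fix samples for which both events hold, and take the uniform distribution on $N$ edge-disjoint ones.
\end{proof}

We will choose the gluing so that $S$ has $k$ pendant edges, called \emph{terminals}, whose leaves are distinct and pairwise nonadjacent. For some integer $a$, the following will hold:
\begin{enumerate}
\item[(i)] $S$ has a free subgraph with $e(S)-a$ edges;
\item[(ii)] $S$ has a free subgraph with $e(S)-a-1$ edges and no terminal;
\item[(iii)] a set of edges meeting every blocked subgraph of $S$ has size at least $a$, and if its size is exactly $a$ then it contains no terminal.
\end{enumerate}
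This suffices. Let $D$ be the host of $S$ in the system of Lemma \ref{lem:glue}, and let the ports be the classes of the $k$ terminal leaves. Label each edge by the outcome it comes from, and put $b=(e(S)-a-1)N$. Then (i) and (ii) give (G1) and (G2).

For (G3), let $D'\subseteq D$ lie in $\Q$. There is $c''>0$ such that for all but $O(n^{-c''}N)$ outcomes, the edges of $S$ whose images are missing from $D'$ meet every blocked subgraph. By (iii), such an outcome contributes at most $e(S)-a$ edges to $D'$, and at most $e(S)-a-1$ if its label does not survive. This gives (G3) with $\eta=n^{-c}$ for small $c>0$. The bounds on $e(D)$ and $v(D)$ are immediate, and $v(D)\le n^{-c}N$ for small $c$ by (R2).

To choose the gluing, put $X^+=X\cup\{u\ell_1,\dots,u\ell_s\}$.

\textbf{Case 1: both $X^+-e$ and $X^+-g-u\ell_s$ are free.} Take $Z=X^+$, $r=k$, and $g_i=g$ for all $i$. As $v\notin g$, the graph $S$ consists of $k$ copies of $X^+$ sharing only the edge $g$ and its ends. The terminals are the $k$ copies of $u\ell_s$, and $a=k$. The preimages of the two free graphs give (i) and (ii).

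The star $\{e,u\ell_1,\dots,u\ell_s\}$ is blocked, and its $k$ copies are edge-disjoint. So a set as in (iii) has at least $k$ edges. If it has exactly $k$, then it consists of one edge from each star. It must also meet each $X\times\{i\}$, so these edges are the copies of $e$. This proves (iii).

\textbf{Case 2: one of these two graphs is blocked.} Let $Z$ be a minimal blocked subgraph of it. Then $Z\cap X$ is a proper subgraph of $X$, and $Z\cap K$ has at most $s$ edges. Both are free. Hence $Z$ contains an edge $u\ell_j$ and also an edge outside $K$.

We claim that $Z$ has edges $f,f'$ such that $f$ is pendant in $Z$, with a leaf $z$ satisfying $\pi(z)\notin\pi(f')$. If some edge of $Z\setminus K$ avoids $v$, take it as $f'$, with $f=u\ell_j$ and $z=\ell_j$. Otherwise all edges of $Z\setminus K$ have the form $vw$ with $w\ne u$. Take one of them as $f$, with $z=w$ and $f'=u\ell_j$. This proves the claim.

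Take $r=2k-2$. Let $g_i=\pi(f')$ for odd $i$ and $g_i=\pi(f)$ for even $i$. These two edges of $J$ are different, so each edge of $S$ lies in one copy of $Z$ or in two consecutive copies. The edge $f'$ has $k-1$ preimages, belonging to the copies indexed by
\[
\{1,2\},\ \{3,4\},\ \dots,\ \{r-1,r\}.
\]
The edge $f$ has $k$ preimages, belonging to the copies indexed by
\[
\{1\},\ \{2,3\},\ \dots,\ \{r-2,r-1\},\ \{r\}.
\]
The preimages of $f$ are the terminals. They are pendant, with distinct leaves, because $\pi(z)\notin\pi(f')$.

Put $a=k-1$. By minimality, $Z-f'$ and $Z-f$ are free, and their preimages give (i) and (ii). All $r$ copies of $Z$ are blocked, so a set meeting them all has at least $k-1$ edges. If it has exactly $k-1$, then its edges belong to the pairs of copies $\{1,2\},\{3,4\},\dots,\{r-1,r\}$. None of them is then a terminal. This proves (iii), and with it Lemma \ref{lem:main}.
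\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

We first show that Lemma \ref{lem:main} applies to every additive class of unbounded average degree that omits a bipartite graph.

\begin{lemma}\label{lem:exists}
Let $\Q$ be an additive class with $K_{t,t}\notin\Q$ that contains graphs of arbitrarily large average degree. Then some graph $J\notin\Q$ has a rich system.
\end{lemma}

\begin{proof}
Suppose not, so that every graph with a rich system belongs to $\Q$. We show in four steps that this forces $K_{t,t}\in\Q$.

\textbf{Step 1: $\Q$ contains an $m$-regular bipartite graph for every $m\ge2$.} For each $n$, the class $\Q$ contains a bipartite graph of minimum degree at least $2n$. Keep exactly $2n$ edges at every vertex of its larger side. There remain at least $n$ times as many edges as vertices, so we can pass to a subgraph $B$ of minimum degree at least $n$. Let $X$ and $Y$ be the sides of $B$, where all degrees in $X$ are at most $2n$.

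Consider the star with centre $0$ and leaves $1,\dots,m$. Define a random homomorphism $\psi$ from it to $B$ as follows. Choose $\psi(0)\in Y$ with probability proportional to its degree, and let $\psi(1),\dots,\psi(m)$ be independent uniform neighbours of $\psi(0)$. Each edge of the star is mapped to a uniform edge of $B$. Each leaf takes any given value with probability at most $2/|X|$.

Let $J$ have as vertices the vectors in $\{0,\dots,m\}^m$ with at most one zero. Two vectors are adjacent if one arises from the other by changing one entry to zero. This graph is bipartite and $m$-regular. Take independent copies $\psi_1,\dots,\psi_m$ of $\psi$, and put
\[
\omega(a)=(\psi_1(a_1),\dots,\psi_m(a_m)).
\]
The class $V_a$ is a private copy of the corresponding product of the sets $X$ and $Y$.

Put $\nu=e(B)|X|^{m-1}$. The host of each edge is a disjoint union of $|X|^{m-1}$ copies of $B$, which gives (R1). Each class has size at most $\nu/n$, and each value of $\omega(e)$ has probability at most $2^{m-1}/\nu$. This gives (R2) and (R3).

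If $w\notin e$, there is a coordinate $j$ in which $w$ differs from both ends of $e$. If $w_j$ is a leaf, then given $\omega(e)$ and $\psi_j(0)$, the vertex $\psi_j(w_j)$ is a uniform neighbour of $\psi_j(0)$. If $w_j=0$, then $\omega(e)$ reveals exactly one leaf value of $\psi_j$, and $\psi_j(0)$ is a uniform neighbour of that value. In both cases each value of $\omega(w)$ has conditional probability at most $1/n$, which gives (R4). Hence $J\in\Q$.

\textbf{Step 2: $\Q$ contains every hypercube.} Repeat the construction with an $n$-regular bipartite graph $B\in\Q$, and with $J$ the cube on $\{0,1\}^m$. Now $|X|=|Y|$, and $\psi(0)$ and $\psi(1)$ are both uniform. The same verification shows that the system is rich. So $J\in\Q$.

\textbf{Step 3: $\Q$ contains every graph $A$ that has a locally injective homomorphism to a hypercube.} We may assume that $A$ has no isolated vertices. Let $\varphi=(\varphi_1,\dots,\varphi_d):V(A)\to\{0,1\}^d$ be the homomorphism. Colour each edge by the coordinate in which the images of its ends differ. Each colour class is a matching. Let $\mu_c$ be the involution of $V(A)$ that swaps the ends of all edges of colour $c$ and fixes the other vertices.

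Let $n>d$ be prime, and let $\T$ be the set of the $n^2$ affine functions from $\mathbb F_n$ to itself. Any two of them agree in at most one point. Put $U=V(A)^{\T}$, and let each $V_a$ be a copy of $U$. Choose $\tau\in\T$ and $z\in U$ uniformly and independently, and define
\[
\omega(a)_{\tau'}=\begin{cases}
a&\text{if }\tau'=\tau,\\
\mu_c^{\varphi_c(a)}(z_{\tau'})&\text{if }\tau'\ne\tau\text{ and }\tau'(c)=\tau(c)\text{ for some }c\in[d],\\
z_{\tau'}&\text{otherwise.}
\end{cases}
\]
For $c\in[d]$ and $i\in\mathbb F_n$, let $\rho_{c,i}:U\to U$ apply $\mu_c$ in all coordinates $\tau'$ with $\tau'(c)=i$. If $e=aa'$ has colour $c$, then the definition gives
\[
\omega(a')=\rho_{c,\tau(c)}(\omega(a)),
\]
and this is a different element of $U$ from $\omega(a)$.

For fixed $c$, the involutions $\rho_{c,i}$ act on disjoint sets of coordinates. So the graph on $U$ that joins $y$ to $\rho_{c,i}(y)$ whenever they differ is a disjoint union of hypercubes. The host $H(e)$ is a subgraph of its bipartite double cover, which is again such a union. Thus $e$ is free by Step 2. With $\nu=n|U|$, conditions (R1) and (R2) follow.

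Each value of $(\tau,\omega(a))$ has probability at most $v(A)/(n^2|U|)$. The value of $\omega(e)$ determines $\tau(c)$, leaving $n$ choices for $\tau$. This gives (R3).

For (R4), let $w\notin e$. We claim that $\omega(e)$ and $\omega(w)$ determine $\tau$. Suppose that they arise both from $\tau$ and from $\tau'\ne\tau$, so that $\tau(c)=\tau'(c)$. The outcome using $\tau$ shows that $\omega(a)_\tau=a$ and $\omega(w)_\tau=w$. In the outcome using $\tau'$, these two entries lie in the same orbit of $\mu_c$. That orbit is $\{a,a'\}$, a contradiction. So the system is rich, and $A\in\Q$.

\textbf{Step 4.} Apply Lemma \ref{lem:Ktt} with $q=n$ and with $\Lambda$ the hypercube of dimension $q^{2t-2}$. By Step 3 every edge of $K_{t,t}$ is free. The other conditions for richness follow from the first three items of that lemma. Hence $K_{t,t}\in\Q$, a contradiction.
\end{proof}

We now prove Theorem \ref{thm:exact}. By Theorem \ref{thm:ASS} we may assume that $\FF$ has a bipartite member. Choose $t\ge2$ so that $K_{t,t}$ contains it.

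There is an additive class of $\FF$-free graphs with unbounded average degree. If all members of $\FF$ are connected, take all $\FF$-free graphs. If $\FF$ is finite, then it contains no forest, because $\ex(n,\FF)\ne O(n)$. In this case take the graphs of girth greater than $\max_{F\in\FF}v(F)$. By Zorn's lemma, extend this class to a maximal additive class $\Q$ of $\FF$-free graphs. Let $k$ be as in Lemma \ref{lem:source}. Lemmas \ref{lem:exists} and \ref{lem:main} give a $(k,\eta_0)$-gadget $D$, of size $N$ say. We fix $D$, so that its order is a constant.

Suppose that $D'\subseteq D$ is not in $\Q$. By maximality, there are an integer $r$ and a graph $P\in\Q$ such that the disjoint union of $P$ and $r$ copies of $D'$ is not $\FF$-free. As there are finitely many $D'$, one pair $r,P$ serves for all of them.

Given an instance $(\HH,m)$, let $G=G(\HH,D)$. Let $G^*$ be the disjoint union of $G$ and $e(G)+1$ copies of $P$. It has $O(m)$ vertices and bounded degree. Put
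\[
L=b\,v(\HH)+(e(G)+1)e(P).
\]
In the YES case, Lemma \ref{lem:red} gives $\ex(G^*,\FF)\ge L+mN$.

In the NO case, let $G'$ be a largest $\FF$-free subgraph of $G^*$. The copies of $P$ together are $\FF$-free, so $G'$ omits at most $e(G)$ edges of $G^*$. It therefore contains a whole copy of $P$. Each $D_x$ meets at most $kt$ other copies of $D$. Hence each $D'\notin\Q$ occurs as $G'\cap D_x$ for fewer than $r(kt+1)$ nodes $x$, since otherwise $r$ occurrences would be vertex-disjoint. After deleting $O(1)$ edges we thus have $G'\cap D_x\in\Q$ for all $x$. Since $G'$ is $K_{t,t}$-free, Lemma \ref{lem:red} gives
\[
\ex(G^*,\FF)\le L+\tfrac34mN+O(1).
\]
For large $m$ the gap between the two cases is $\Omega(v(G^*))$. Instances with bounded $m$ can be solved directly. This completes the proof. \qed

\section{Proof of Theorem \ref{thm:approx}}\label{sec:approx}

By Theorem \ref{thm:ASS} we may again assume that $\FF$ has a bipartite member. We delete all isolated vertices from the members of $\FF$, which does not affect $\ex(G,\FF)$ when $v(G)$ is large. Put $t=\max_{F\in\FF}v(F)$, and let $k$ be as in Lemma \ref{lem:source}.

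Fix an arbitrary infinite range for $n$, and restrict it so that $\ex(n,\FF)=n^{\alpha+o(1)}$ for some $\alpha\le2$. There are graphs of girth greater than $t$ with $n^{1+\Omega(1)}$ edges \cite{ES}, so $\alpha>1$. Our aim is a gadget with at most $n^{1+o(1)}$ vertices whose size is close to $n^\alpha$.

\subsection{Passing to Connected Graphs}

\begin{lemma}\label{lem:conn}
After restricting the range of $n$, there are a family $\C$ of components of members of $\FF$, and $\C$-free graphs $R_n$ with at most $n^{1+o(1)}$ vertices and at least $n^{\alpha-o(1)}$ edges, with the following properties.
\begin{enumerate}
\item Every member of $\FF$ has a component in $\C$.
\item Let $\gamma>0$ be a sufficiently small constant, and let $P_n$ consist of $\lceil n^{\gamma/2}\rceil$ disjoint copies of $R_n$. If $G$ has at most $n^{1+\gamma/3}$ vertices and at most $n^{\alpha+\gamma/3}$ edges, then
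\[
\ex(G\sqcup P_n,\FF)=\ex(G,\C)+e(P_n)+O(n^{\alpha-\gamma}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal K$ consist of $K_2$ and all components of members of $\FF$. Call $\A\subseteq\mathcal K$ \emph{abundant} if, along an infinite subset of the range, there are $\FF$-free graphs $R_n$ with at most $n^{1+o(1)}$ vertices that contain $n^{\alpha-o(1)}$ edge-disjoint copies of each member of $\A$. The set $\{K_2\}$ is abundant. Choose a maximal abundant set $\A$ containing $K_2$, pass to its subset of the range, and put $\C=\mathcal K\setminus\A$.

For every small enough $\gamma>0$ and all large $n$, the following holds.
\begin{quote}
$(*)$ If an $\FF$-free graph on at most $n^{1+\gamma}$ vertices contains $n^{\alpha-\gamma}$ edge-disjoint copies of each member of $\A$, then it does not contain that many edge-disjoint copies of any member of $\C$.
\end{quote}
Otherwise, taking $\gamma\to0$ along a subsequence would make $\A\cup\{C\}$ abundant for some $C\in\C$. A graph as in $(*)$ becomes $\C$-free once we delete the $O(n^{\alpha-\gamma})$ edges of maximal families of edge-disjoint copies. We do this in $R_n$, which still witnesses that $\A$ is abundant.

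A bounded set of vertices of $R_n$ meets at most $n^{1+o(1)}$ members of an edge-disjoint family of copies. Since $\alpha>1$, the graph $R_n$ contains every fixed disjoint union of members of $\A$. As $R_n$ is $\FF$-free, the first item follows.

In particular $\C$-free graphs are $\FF$-free, so $\ex(G\sqcup P_n,\FF)\ge\ex(G,\C)+e(P_n)$. A largest $\FF$-free subgraph of $G\sqcup P_n$ therefore omits at most $e(G)$ edges of $P_n$. But $P_n$ has $n^{\alpha+\gamma/2-o(1)}$ edge-disjoint copies of each member of $\A$. So $(*)$ applies to this subgraph, and it can be made $\C$-free by deleting $O(n^{\alpha-\gamma})$ edges. This proves the second item.
\end{proof}

From now on $\Q$ is the additive class of $\C$-free graphs. The family $\C$ has a bipartite member, so $K_{t,t}\notin\Q$. It contains no tree, because $R_n$ has unbounded average degree. For $C\in\C$ let
\[
m_2(C)=\max\Big\{\frac{e(C')-1}{v(C')-2}:\ C'\subseteq C,\ v(C')\ge3\Big\}>1.
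\]
Let $\mu$ be the least value of $m_2(C)$ over the bipartite members of $\C$, and put $\beta=2-1/\mu$. This is the exponent given by the usual random construction of $\C$-free bipartite graphs. We use one system when $\alpha>\beta$ and another when $\alpha\le\beta$.

\subsection{Above the Random Bound}

Here we overlay randomly permuted copies of a nearly extremal graph, an idea used in Ramsey theory by Alon and R\"odl \cite{AR}.

\begin{lemma}\label{lem:overlay}
If $\alpha>\beta$, then some $J\in\C$ has a rich system of size $n^\alpha$ whose classes have size $n^{1+o(1)}$.
\end{lemma}

\begin{proof}
We first smooth the degrees. Take a bipartite subgraph $B_0$ of $R_n$ with $n^{\alpha+o(1)}$ edges. Adding isolated vertices if necessary, assume that it has $n_0=n^{1+o(1)}$ vertices. Put $d=e(B_0)/n_0$. For each vertex $x$, let $k_x$ be the least power of $2$ that is at least $\max\{1,\deg(x)/d\}$. Choose the numbers $r_x$ independently and uniformly modulo $\max_y k_y$. Give the edge $xy$, with $x$ on the first side, the colour
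\[
(k_x,\ k_y,\ r_x\bmod k_y,\ r_y\bmod k_x).
\]
Let $B\in\Q$ be the disjoint union of the colour classes, without their isolated vertices. A vertex $x$ meets $O(k_x\log n)$ colours and $\sum_xk_x\le6n_0$, so $v(B)\le n^{1+o(1)}$. Two edges at $x$ have the same colour with probability at most $1/k_x$. So for some choice of the $r_x$,
\begin{equation}\label{eq:deg}
\sum_{y\in V(B)}\deg_B(y)(\deg_B(y)-1)\le\sum_{x}\frac{\deg_{B_0}(x)^2}{k_x}\le2d\,e(B_0)=n^{2\alpha-1+o(1)}.
\end{equation}
Add isolated vertices so that both sides of $B$ have the same size $n_1=n^{1+o(1)}$. Put $p=e(B)/n_1^2=n^{\alpha-2+o(1)}$.

Choose $J\in\C$ with $m_2(J)=\mu$, and take classes $V_u$ of size $n_1$. Independently for each edge $uv$ of $J$, place a copy of $B$ between $V_u$ and $V_v$ by uniformly random bijections. A given pair in $V_u\times V_v$ is an edge with probability $p$. Two distinct pairs are both edges with probability at most $p^2n^{o(1)}$; for pairs sharing a vertex this follows from \eqref{eq:deg}.

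Call $\omega\in\prod_uV_u$ a \emph{copy} if all edges of $\omega(J)$ are present. The expected number of copies is $\Phi=n_1^{v(J)}p^{e(J)}$. For $U\subseteq V(J)$ let $e(U)$ be the number of edges it spans, and put
\[
\delta(U)=|U|-(2-\alpha)e(U).
\]
The expected number of ordered pairs of copies that agree exactly on $U$ is at most $\Phi^2n^{-\delta(U)+o(1)}$.

If $U$ is an edge, then $\delta(U)=\alpha$. If $U$ properly contains an edge, then $e(U)-1\le\mu(|U|-2)$. Since $(2-\alpha)\mu<1$, it follows that $\delta(U)\ge\alpha+2\kappa$ for a constant $\kappa>0$. So the expected number of ordered pairs of copies agreeing on a set $I$ is at most $\Phi^2\theta_I$. Here $\theta_I=n^{-\alpha+o(1)}$ if $I$ is an edge, and $\theta_I=n^{-\alpha-2\kappa+o(1)}$ if $I$ is an edge together with one further vertex.

Discard every copy that, for some such $I$, agrees on $I$ with more than $\Phi\theta_I\log n$ copies. The expected number of discarded copies is $O(\Phi/\log n)$. Fix a placement in which at least $\Phi/2$ copies remain, and let $\omega$ be uniform on them. Then (R3) and (R4) hold. Each $H(e)$ is a subgraph of a copy of $B$, which gives (R1). Finally, (R2) holds after decreasing $\kappa$, because $\alpha>1$.
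\end{proof}

\subsection{Below the Random Bound}

\begin{lemma}\label{lem:plant}
For every $\alpha'$ with $1<\alpha'<\beta$, the graph $K_{t,t}$ has a rich system of size $n^{\alpha'}$ whose classes have size $n$.
\end{lemma}

\begin{proof}
Let $\kappa>0$ be a small constant and put $q=\lfloor n^\kappa\rfloor$. Erd\H{o}s and Sachs \cite{ES} proved that for every $d\ge3$ there is a $d$-regular graph of girth greater than $t$ on $d^{O(t)}$ vertices. Let $\Lambda$ be the bipartite double cover of such a graph with $d=q^{2t-2}$, and let $\Gamma$ be the system given by Lemma \ref{lem:Ktt}. The host of each edge in $\Gamma$ has girth greater than $t$, since a locally injective homomorphism maps a cycle to a closed non-backtracking walk. Let $\nu_0$ be the number of edges in each such host. Both $\nu_0$ and the class sizes of $\Gamma$ are at most $q^{c_0}$, where $c_0$ depends only on $t$.

Take classes $V_u$ of size $n$, and put $M=\lceil n^{\alpha'}/\nu_0\rceil$. For small $\kappa$ we have $M\ge n$. Embed $\Gamma$ into these classes $M$ times, using independent uniformly random injections on each class. The expected number of pairs of embeddings that share an edge is $O(M^2q^{2c_0}/n^2)$, which is $o(M)$ for small $\kappa$.

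For each bipartite $C\in\C$, choose $C'\subseteq C$ attaining $m_2(C)$, with $v'$ vertices and $e'$ edges. We count copies of $C'$ between two fixed classes. The edges of such a copy split into pieces, each supplied by a different embedding. By the girth condition each piece is a forest. So a piece with $j$ edges spans between $j+1$ and $2j$ vertices. The probability that some embedding supplies a given piece is therefore at most
\[
Mq^{2c_0j}n^{-j-1}\le(q^{2c_0}M/n^2)^j,
\]
where we used $M\ge n$. These bounds multiply, since different embeddings are independent. As $v'-2\le(e'-1)/\mu$, the expected number of copies is
\[
O\big(n^{v'}(q^{2c_0}M/n^2)^{e'}\big)=O\big(Mq^{2c_0e'}n^{-(e'-1)(\beta-\alpha')}\big),
\]
which is again $o(M)$ for small $\kappa$.

Remove one embedding from each pair and each copy counted above. For some choice of the injections, at least $M/2$ embeddings remain. They are edge-disjoint, and the graph between any two classes is $\C$-free. Let $\omega$ be the image of a uniform outcome of $\Gamma$ under a uniform remaining embedding. The host of each edge has at most $M\nu_0=O(n^{\alpha'})$ edges. Each value of $\omega(e)$ has probability at most $2n^{-\alpha'}$. For $w\notin e$, each value of $(\omega(e),\omega(w))$ has probability at most $2n^{-\alpha'}/q$. Since $\alpha'>1$, the system is rich.
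\end{proof}

\subsection{Completing the Proof}

Suppose that a polynomial time algorithm achieves the error in Theorem \ref{thm:approx}. Fix $0<\gamma<\min\{1,\epsilon/3\}$ small enough for Lemma \ref{lem:conn}. Use Lemma \ref{lem:overlay} if $\alpha>\beta$. Otherwise use Lemma \ref{lem:plant} with $\alpha'$ slightly smaller than $\alpha$. In both cases Lemma \ref{lem:main} gives, for infinitely many $n$, a $(k,\eta_0)$-gadget $D$ of size $N$ with
\[
v(D)\le n^{1+o(1)},\qquad e(D)\le n^{\alpha+o(1)},\qquad N\ge n^{\alpha-\gamma/2}.
\]
Let $(\HH,m)$ be an instance of the problem in Lemma \ref{lem:source} with $v(\HH)\le n^{\gamma/4}$. Let $G^*$ be $G(\HH,D)\sqcup P_n$, padded with isolated vertices to order $n^*=\lfloor n^{1+\gamma}\rfloor$. Put $L=b\,v(\HH)+e(P_n)$. Lemmas \ref{lem:red} and \ref{lem:conn} give
\begin{align*}
\ex(G^*,\FF)&\ge L+mN-o(N)&&\text{in the YES case,}\\
\ex(G^*,\FF)&\le L+\tfrac34mN+o(N)&&\text{in the NO case.}
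\end{align*}
The ratio $\ex(j,\FF)/\binom j2$ is nonincreasing in $j$. So the error of the algorithm on $G^*$ is at most
\[
\ex(n^*,\FF)(n^*)^{-\epsilon}\le n^{\alpha+2\gamma-\epsilon+o(1)}=o(N).
\]
Hence the algorithm distinguishes the two cases. Hard-wiring $D$ and $P_n$, we get a circuit of size at most $n^{c_1}$ that decides all instances with at most $n^{\gamma/4}$ nodes. As $n^*\le n^2$, the constant $c_1$ can be chosen independently of $\gamma$ and of the range of $n$.

It remains to pass from subsequences to all $n$. Let $h(n)$ be the largest $h\le n$ such that the instances with at most $h$ nodes are decided by a circuit of size at most $n^{c_1}$. The range fixed at the start of this section was arbitrary. We have therefore shown that $\log h(n)/\log n$ does not tend to $0$ along any infinite set of integers. So $h(n)\ge n^{c_2}$ for some $c_2>0$ and all large $n$. The NP-hard problem of Lemma \ref{lem:source} thus has circuits of polynomial size, and $\mathrm{NP}\subseteq\mathrm{P/poly}$. \qed

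\begin{proof}[Proof of Corollary \ref{cor:single}]
By Theorems \ref{thm:single} and \ref{thm:approx}, we may assume that $F$ is a forest but not a star forest. Then $\ex(n,F)=O(n)$, so it suffices to exclude the error $n^{1-\epsilon}$ for every $\epsilon>0$. Let $F_1$ be a largest component of $F$ among those that are not stars. Let $P$ be the union of the components not isomorphic to $F_1$. It is $F_1$-free.

Given a graph $G$, let $G^*$ consist of $r$ disjoint copies of $G$ and $r\,e(G)+1$ disjoint copies of $P$. A largest $F$-free subgraph of $G^*$ contains a whole copy of $P$. So it contains $F_1$ in fewer than $v(F)$ of the copies of $G$. Hence
\[
0\le\ex(G^*,F)-r\,\ex(G,F_1)-(r\,e(G)+1)e(P)\le v(F)e(G).
\]
Also $v(G^*)=O(r\,v(G)^2)$. If $r$ is a large enough fixed power of $v(G)$, an approximation of $\ex(G^*,F)$ within $v(G^*)^{1-\epsilon}$ determines $\ex(G,F_1)$. Computing the latter is NP-hard by Theorem \ref{thm:single}.
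\end{proof}

\section{Concluding remarks and open questions}\label{sec:conc}

\subsection{Properties with a linear Tur\'an number}

Among monotone properties closed under disjoint unions, Theorem \ref{thm:exact} reduces the question of Yannakakis to those with $\ex(n,\FF)=O(n)$. Easy and hard problems both occur there, and our method does not separate them. Conditions (R1)--(R3) force $\Q$ to contain graphs of unbounded average degree, so no rich system exists.

\subsection{Improving on Theorem \ref{thm:approx}}

We leave three questions open.
\begin{enumerate}
\item Does Theorem \ref{thm:approx} hold under the assumption $\mathrm{P}\ne\mathrm{NP}$? Our proof gives no efficient way of finding the graphs $R_n$ or the events in Lemma \ref{lem:dich}.
\item Does it hold for infinite families of connected graphs with $\ex(n,\FF)\ge n^{1+\Omega(1)}$? The systems of Section \ref{sec:exact} have too many vertices to give this.
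\item Let $T$ be connected, and let $\FF$ be a finite family of connected graphs with a bipartite member and with $\ex(n,T,\FF)\ge n^{1+\Omega(1)}$. Is it hard to approximate $\ex(G,T,\FF)$ within $\ex(n,T,\FF)\,n^{-\epsilon}$? This would show that the trivial approximation of Alon and Shikhelman \cite{AS} is optimal for such pairs. Theorem \ref{thm:approx} gives a positive answer for $T=K_2$.
\end{enumerate}

\end{document}
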